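# Multideterminantal measures with fixed colour counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon characterized the k‑determinantal measures on $[k]^n$ whose kernel matrices have ranks summing to $n$. When all ranks are one, he showed that they are the dimer measures of Pfaffian bipartite graphs. We remove the rank hypothesis from both theorems. We characterize all k‑determinantal measures in which each colour occurs a fixed number of times, and we classify all those supported on permutations. Both classes are strictly larger than Kenyon's. We also prove that a measure with fixed counts has fewer than $5.62^n$ points in its support, for any number of colours. For permutations we obtain the sharp bound $9^{(n-1)/3}$.

## 1. Introduction

Call $j\in[n]$ a *site*, $i\in[k]$ a *colour*, and $e=(j,i)$ a *state*. Following Kenyon [K], a probability measure $\mu$ on $[k]^n$ is *k‑determinantal*, with *kernel* $(A_1,\dots,A_k)$, if the $A_i$ are real $n\times n$ matrices summing to $I$ and

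$$\mu(x)=\det(g_{1,x_1},\dots,g_{n,x_n}),\qquad g_{j,i}=\text{column } j\text{ of }A_i. \tag{1}$$

The condition $\sum A_i=I$ is only a normalization. If any vectors $g_e$ represent a probability measure by (1), then $\det\sum A_i=1$ by multilinearity, and we may multiply them by $(\sum A_i)^{-1}$. We therefore call a measure on any finite product of finite sets *multideterminantal* if it has the form (1).

We say that $\mu$ has *fixed counts* if each colour $i$ occurs an almost surely constant number $n_i$ of times. Equivalently, the characteristic polynomial $\det\sum z_iA_i$ is a monomial.

### Previous results

A kernel is *pure* if $\sum\operatorname{rank}A_i=n$, and a measure is pure if it has a pure kernel. Pure measures have fixed counts. Kenyon proved the following [K, §§2.4, 5, 6].

1. A pure kernel consists of complementary projections. Pure measures are the probability measures given by signed products of Plücker coordinates of $k$ Grassmannian elements, one for each colour.
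2. If $k=n$ and every $A_i$ has rank one, the measures obtained are exactly the dimer measures of Pfaffian bipartite graphs.
3. A pure measure using at least three colours cannot charge all $\binom{n}{n_1,\dots,n_k}$ words with the given counts.

A *dimer measure* gives each perfect matching a probability proportional to the product of its positive edge weights. A bipartite graph is *Pfaffian* if it has *Kasteleyn signs* $s_e=\pm1$, meaning that $\operatorname{sgn}(M)\prod_{e\in M}s_e$ is the same for all perfect matchings $M$.

To my knowledge these are the best previous results on these questions. For $k=2$, Poinas [P] studies general nonsymmetric kernels, and [CGGR] determines when two kernels give the same measure. The Eynard–Mehta theorem [BR] supplies examples with fixed counts. For Pfaffian graphs, Hadamard's inequality bounds the number of perfect matchings in terms of the degrees [BF]. That bound is superexponential for dense Pfaffian graphs.

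### New results

Draw an arc $j\to m$ whenever $(A_i)_{mj}\ne0$ for some $i$. The kernel is *irreducible* if this digraph is strongly connected. It is *reduced* if no arc joins two different strong components. By block triangularity, deleting the entries between different strong components does not change (1). So every k‑determinantal measure has a reduced kernel, and is the product of the measures of its irreducible blocks.

Let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $\mathbb Z^k$.

**Theorem 1.** *For a reduced kernel of $\mu$, the following are equivalent.*

*(i) $\mu$ has fixed counts.*

*(ii) There are integer diagonal matrices $D_1,\dots,D_k$ such that*
$$\delta_{il}A_i-A_lA_i=D_lA_i-A_iD_l\qquad\text{for all } i,l.$$

*(iii) There are a map $h:[n]\to\mathbb Z^k$ and a decomposition $\mathbb R^n=\bigoplus_{v\in\mathbb Z^k}V_v$ such that $g_{j,i}\in V_{h(j)+\varepsilon_i}$ for all $j,i$.*

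*Consequently, the k‑determinantal measures with fixed counts are exactly the probability measures of the form*

$$\mu(x)=Q\,\operatorname{sgn}_h(x)\prod_{v\in\mathbb Z^k}\det L_v[B_v(x)],\qquad B_v(x)=\{j:h(j)+\varepsilon_{x_j}=v\}, \tag{2}$$

*where $Q$ is a constant and the $L_v$ are real $r_v\times n$ matrices with $\sum r_v=n$.*

Here $L_v[B]$ is the submatrix with columns $B$, and its determinant is read as $0$ if $|B|\ne r_v$. The sign is that of the permutation listing the sets $B_v(x)$ in lexicographic order of $v$, each set in increasing order.

Kenyon's characterization is the case $h=0$, $D_l=0$. As in his theorem, nonnegativity of (2) is a sign condition on the minors. For ordinary determinantal processes, Theorem 1 says that a reduced kernel $K$ has a fixed number of points if and only if $K-K^2=DK-KD$ for an integer diagonal matrix $D$.

To classify the measures on permutations, we couple several dimer models together.

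**Definition.** A *dimer forest* consists of the following data.

- A simple Pfaffian bipartite graph $G$ with white vertex set $[n]$ and $n$ black vertices. Write $G_1,\dots,G_m$ for its components and $\delta(b)$ for the set of edges at $b$.
- A partition of the black vertices into sets called *hubs*. Form a multigraph $\mathcal F$ whose vertices are the components and the hubs, with one edge for each black vertex, joining its component to its hub. We require $\mathcal F$ to be a forest.
- For each hub $T$, a multideterminantal measure $\nu_T$ on $\prod_{b\in T}\delta(b)$.
- A labelling $\ell:E(G)\to[n]$ under which every perfect matching has $n$ distinct labels.

Let $M(b)$ be the edge of a perfect matching $M$ at $b$. Choose $M$ with probability proportional to

$$\prod_T\nu_T\big((M(b))_{b\in T}\big), \tag{3}$$

which we assume is not identically zero. The *random permutation* of the dimer forest sends $j$ to the label of the edge of $M$ at $j$.

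Kenyon's measures arise when all hubs are singletons and each edge is labelled by its black end.

For a measure on $S_n$, the *support graph* $H$ is the bipartite graph joining site $j$ to colour $i$ when $\Pr(x_j=i)>0$.

**Theorem 2.** *(a) The n‑determinantal measures supported on $S_n$ are exactly the laws of the random permutations of dimer forests.*

*(b) For such a measure, every component of $H$ is Pfaffian, and the marginal on that component is a dimer measure. The measure has a kernel of rank‑one matrices if and only if these marginals are independent. In particular it has one whenever $H$ is connected.*

Our last theorem is new already for pure measures. Write $\operatorname{Ent}$ for Shannon entropy, with natural logarithms.

**Theorem 3.** *Let $\mu$ be k‑determinantal with fixed counts, and let $N=|\operatorname{supp}\mu|$.*

*(a) For every $k$,*
$$N\le\frac{n^n}{n!}\Big(\frac{\pi e}{2}\Big)^{n/2}<5.62^n .$$

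*(b) $\log N\le n\operatorname{Ent}(\mathrm{Bin}(k-1,\frac12))$. For $k=3$ this gives $N\le 2^{3n/2}$.*

*(c) Put $\theta_i=n_i/n$ and $\sigma=\sum_{a<b<c}\theta_a\theta_b\theta_c$. Then*
$$N\le (n+1)^k\,e^{-8\sigma^2n}\binom{n}{n_1,\dots,n_k}.$$

*(d) If $\mu$ is supported on $S_n$, then $N\le9^{(n-1)/3}$. Equality is attained by a pure measure for every $n\equiv1\pmod 3$.*

Part (c) strengthens Kenyon's third result: for fixed $k$, if three colours have positive density, only an exponentially small fraction of the words can occur. The optimal exponential base in (a) lies between $9^{1/3}\approx2.08$ and $5.62$. We do not determine it.

### The classes are strictly larger

**Example 1.** Take any determinantal random subset of $[m]$, and multiply the transpositions $(2t-1\ \,2t)$ over its elements $t$. This is a dimer forest. The graph consists of $m$ four‑cycles, one hub contains a black vertex from each, and the other hubs are singletons. By Theorem 2(b), the measure is pure only when the transpositions occur independently.

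**Example 2.** Let $k=2$, with colours "occupied" and "empty". Let the occupied set be uniform among $\{1,2\},\{3,4\},\{5,6\}$.

This measure is determinantal. In $\mathbb R^4\oplus\mathbb R^2$, take the standard basis $u_0,\dots,u_3$ of the first summand, and $w_1,w_2,w_3=(1,0),(0,1),(1,1)$ in the second. Give site $2t-1$ the vectors $\pm u_0$ (occupied) and $u_t$ (empty). Give site $2t$ the vectors $u_t$ (occupied) and $w_t$ (empty). Exactly the three required determinants are nonzero, and the signs can be chosen to make them equal.

The measure has no pure kernel. Otherwise, by (2) with $h=0$, its support would be the set of common bases of two loopless rank‑two matroids. The other twelve pairs form an octahedron, which would be covered by the parallel classes of the two matroids. A partition of the octahedron into cliques covers at most six edges, with equality only for two disjoint triangles. The remaining six edges then form a hexagon, a contradiction.

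## 2. The affine hull of the support

Fix a reduced kernel. Let $E$ be the set of states with $g_e\ne0$. Let $E_j$ be the set of those at site $j$, and put $E_S=\bigcup_{j\in S}E_j$. Identify a word with its set of states, and write $q(F)=\sum_{e\in F}q_e$.

The vectors $(g_e)_{e\in E}$ define a matroid with rank function $\operatorname{rk}$ and base polytope $\mathcal B\subset\mathbb R^E$. Call its connected components *nodes*. If $V_C$ is the span of the node $C$, then $\mathbb R^n=\bigoplus_C V_C$.

Let $\Gamma$ be the bipartite multigraph with edge set $E$ in which each state joins its site to its node. For any bipartite multigraph $G$, let $Z(G)$ be the space of real edge functions that sum to zero at every vertex. It is the cycle space of $G$ with all edges oriented from one side to the other. For connected $G$ its dimension is $|E(G)|-|V(G)|+1$.

Let $\mathcal P$ be the convex hull of the indicator vectors of the words in $\operatorname{supp}\mu$. We use three standard facts about matroid polytopes [E, Fu].

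- **(M1)** The affine hull of $\mathcal B$ is $\{q:q(C)=\dim V_C\text{ for all nodes }C\}$.
- **(M2)** $\mathcal P=\mathcal B\cap\mathcal L$, where $\mathcal L=\{q:q(E_j)=1\text{ for all }j\}$. This is Edmonds's matroid intersection theorem.
- **(M3)** The image of $\mathcal B$ under $q\mapsto(q(E_j))_j$ is $\{y:y([n])=n,\ y(S)\le\operatorname{rk}E_S\text{ for all }S\}$.

**Lemma 4.** *Let $p_e=\Pr(e\in x)$, for any probability measure with the same support as $\mu$. Then $p$ lies in the relative interior of $\mathcal B$, so $p_e>0$ for all $e\in E$. The affine hull of $\mathcal P$ is $p+Z(\Gamma)$. If the kernel is irreducible, $\Gamma$ is connected.*

*Proof.* The polytopes are products over the irreducible blocks, so assume the kernel is irreducible. Let $\emptyset\ne S\subsetneq[n]$. The span of $E_S$ contains the standard basis vectors $\sum_i g_{j,i}$ for $j\in S$. By irreducibility it also contains a vector with a nonzero coordinate outside $S$. Hence $\operatorname{rk}E_S>|S|$.

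So $(1,\dots,1)$ lies in the relative interior of the polytope in (M3). A linear map sends the relative interior of a polytope onto the relative interior of its image. Therefore $\mathcal L$ meets $\operatorname{relint}\mathcal B$. With (M2), this gives

$$\operatorname{aff}\mathcal P=\mathcal L\cap\operatorname{aff}\mathcal B,\qquad \operatorname{relint}\mathcal P=\mathcal L\cap\operatorname{relint}\mathcal B .$$

Now $p\in\operatorname{relint}\mathcal P$, and (M1) identifies the affine hull. Every $e\in E$ lies in some basis, so $p_e>0$.

Finally, let $S$ be the site set of a component of $\Gamma$. Then $E_S$ is a union of nodes, so $\operatorname{rk}E_S=p(E_S)=|S|$. Thus $S=[n]$. ∎

## 3. Proof of Theorem 1

**(i)⇒(iii).** Each colour count is a linear functional that is constant on $\mathcal P$. By Lemma 4 it vanishes on $Z(\Gamma)$, so it is a linear combination of the vertex sums defining $Z(\Gamma)$. Hence there are vectors $h(j),h(C)\in\mathbb R^k$ with

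$$h(C)-h(j)=\varepsilon_i\qquad\text{whenever }(j,i)\in C.$$

After a translation on each component of $\Gamma$, all these vectors are integral. Take $V_v=\bigoplus_{h(C)=v}V_C$.

**(iii)⇒(i).** If $\mu(x)>0$, then $|B_v(x)|=\dim V_v$ for every $v$. So
$$\sum_j\varepsilon_{x_j}=\sum_v(\dim V_v)\,v-\sum_jh(j),$$
which does not depend on $x$.

**(iii)⇒(ii).** Let $T_l$ act on $V_v$ as the scalar $v_l$, and put $D_l=\operatorname{diag}(h(j)_l)$. Comparing columns gives

$$T_lA_i=A_iD_l+\delta_{il}A_i. \tag{4}$$

Summing over $i$ gives $T_l=D_l+A_l$. Substituting this into (4) gives (ii).

**(ii)⇒(iii).** Put $T_l=D_l+A_l$ and $h(j)_l=(D_l)_{jj}$. Then (4) holds. It says that $g_{j,i}$ lies in the joint eigenspace $V_v=\bigcap_l\ker(T_l-v_lI)$ with $v=h(j)+\varepsilon_i$. Distinct joint eigenspaces are linearly independent, and the $g_{j,i}$ span $\mathbb R^n$.

**Formula (2).** Given (iii), choose a basis of each $V_v$. If $v=h(j)+\varepsilon_i$, let column $j$ of $L_v$ be the coordinate vector of $g_{j,i}$. Let all other columns be zero. Sorting the columns in (1) according to $v$ gives (2).

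Conversely, given (2), define $g_{j,i}\in\bigoplus_v\mathbb R^{r_v}$ by the same rule, and absorb $Q$ into the vectors of one site. Then (1) holds, and the argument for (iii)⇒(i) shows that the counts are fixed. ∎

## 4. Proof of Theorem 2

### Dimer forests are multideterminantal

Represent each $\nu_T$ by vectors $\gamma_e\in\mathbb R^T$. Put $g_e=s_e\gamma_e\in\bigoplus_T\mathbb R^T$, where $s$ is a Kasteleyn signing of $G$. Choose one edge at each white vertex, and suppose the chosen vectors have nonzero determinant.

For a black vertex $b$, let $d_b$ be the number of chosen edges at $b$, minus one. The $d_b$ sum to zero over each hub, because the determinant is nonzero. They sum to zero over each component, because it has equally many black and white vertices. So $d\in Z(\mathcal F)=\{0\}$, and the chosen edges form a perfect matching.

For any perfect matching $M$, the determinant equals $\operatorname{sgn}(M)\prod_{e\in M}s_e$ times (3). It is therefore proportional to (3). Now let $g_{j,i}$ be the sum of the $g_e$ over the edges at $j$ with label $i$. After scaling, these vectors represent the law of the random permutation.

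### Every measure on permutations comes from a dimer forest

Take a reduced kernel. The colour‑count vectors of its blocks are independent and have constant sum, so each is constant. Each block therefore gives a measure on bijections onto its own set of colours. Disjoint unions of dimer forests are dimer forests, so we may assume the kernel is irreducible.

Let $p$ be the marginal vector of $\mu$. By Lemma 4, $\Gamma$ is connected and $H$ has edge set $E$.

For a nonempty set $S$ of sites, let $c(S)$ be the number of components of $\Gamma-S$. Contract each of these components to a black vertex. This gives a connected bipartite multigraph $\Gamma_S$ with white vertex set $S$ and edge set $E_S$. As for any contraction, $Z(\Gamma_S)$ is the restriction of $Z(\Gamma)$ to $E_S$.

Let $K$ be a component of $\Gamma-S$. Every word in the support has exactly

$$\sum_{\text{nodes }C\text{ of }K}\dim V_C-\#\{\text{sites of }K\}$$

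edges from $S$ to $K$. These integers are positive, since $p>0$, and they sum to $|S|$. Hence $c(S)\le|S|$.

Call $S$ a *barrier* if $c(S)=|S|$. For a barrier, every word in the support restricts to a perfect matching of $\Gamma_S$. Our use of maximal barriers is modelled on the canonical partition in matching theory [LP].

**Step 1. If $H'$ is a component of $H$ with site set $S$, then $S$ is a barrier and $Z(\Gamma_S)=Z(H')$.**

By Lemma 4, $Z(\Gamma_S)$ is spanned by differences of restrictions of words in the support. These restrictions are perfect matchings of $H'$, so $Z(\Gamma_S)\subseteq Z(H')$. Comparing dimensions,

$$|E_S|-|S|-c(S)+1\le|E_S|-2|S|+1 .$$

Thus $c(S)\ge|S|$, and equality holds throughout.

**Step 2. The maximal barriers $S_1,\dots,S_m$ partition $[n]$.**

The spanning subgraph of $\Gamma$ with edge set $E\setminus E_S$ has $c(S)+|S|$ components. Submodularity of graphic rank therefore gives

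$$c(S)+c(S')\le c(S\cup S')+c(S\cap S').$$

So the union of two intersecting barriers is a barrier. By Step 1, barriers cover $[n]$.

**Step 3. If $S\ne S'$ are maximal barriers, then $S'$ lies in one component of $\Gamma-S$.**

Suppose not. Let $K$ be any component of $\Gamma-S$ meeting $S'$, and put $R=K\cap S'$. This is a nonempty proper subset of $S'$.

In $\Gamma_{S'}$ the positive weights $p$ sum to one at every vertex. So $R$ has at least $|R|$ neighbours there. Equality would make $R$ and its neighbours a union of components, which is impossible because $\Gamma_{S'}$ is connected.

Thus $R$ is adjacent in $\Gamma$ to $|R|+1$ nodes lying in distinct components of $\Gamma-S'$. These nodes belong to $K-R$, which is a subgraph of $\Gamma-S'$. So $K-R$ has at least $|R|+1$ components. Summing over $K$ gives $c(S\cup S')\ge|S|+|S'|$, contradicting maximality.

**Step 4. Construction of the forest.**

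Put $G_a=\Gamma_{S_a}$, and let $G$ be the disjoint union of the $G_a$. It has edge set $E$, and $\mu$ is supported on its perfect matchings.

The graph $G$ is simple. Suppose $e,f\in E_j$ are parallel in $G_a$. Let $H'$ be the component of $H$ containing $j$, with site set $S\subseteq S_a$. Then $e,f$ are also parallel in $\Gamma_S$. By Step 1, $1_e-1_f\in Z(H')$, which is impossible since $H'$ is simple.

Link two black vertices $b,b'$ of $G$ if $\delta(b)$ and $\delta(b')$ meet a common node. Define the hubs to be the classes of the equivalence relation generated by these links. For a hub $T$, the set $\bigcup_{b\in T}\delta(b)$ is a union of nodes. Its span $V_T$ has dimension $\sum_{b\in T}p(\delta(b))=|T|$, and $\mathbb R^n=\bigoplus_TV_T$.

The multigraph $\mathcal F$ is connected because $\Gamma$ is. To see that it is a tree, let $b$ be the black vertex of $G_a$ given by a component $K$ of $\Gamma-S_a$. By Step 3, the union of the nodes of $K$ is

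$$\delta(b)\ \cup\bigcup_{a':\,S_{a'}\subseteq K}E(G_{a'}).$$

So $b$, together with the black vertices of these $G_{a'}$, is a union of hubs. The only edge of $\mathcal F$ leaving the set formed by these hubs and these $G_{a'}$ is $b$. Hence every edge of $\mathcal F$ is a bridge.

**Step 5. Signs.**

Consider variables $e_b\in\delta(b)$, one for each edge $b$ of $\mathcal F$. Attach a function of the incident variables to each vertex of $\mathcal F$, as follows.

- $\Phi_a$ is the sign of $\{e_b:b\in G_a\}$ if this set is a perfect matching of $G_a$, and is $0$ otherwise.
- $\Phi_T=\det(g_{e_b})_{b\in T}$, computed in a basis of $V_T$.

Sort the columns of (1) by hubs, and absorb a nonzero constant into one $\Phi_T$. The joint law of the $e_b$ is then

$$\prod_a\Phi_a\prod_T\Phi_T. \tag{5}$$

Deleting the edge $b$ splits $\mathcal F$ into two subtrees. For $e\in\delta(b)$, set $e_b=e$, multiply the factors in the subtree containing the hub of $b$, and sum over the variables of that subtree. Call the result $\alpha_e$. Define $\beta_e$ in the same way from the other subtree. Summing (5) gives

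$$p_e=\alpha_e\beta_e,\qquad \Pr\big((e_b)_{b\in G_a}\big)=\Phi_a\prod_{b\in G_a}\alpha_{e_b},\qquad \Pr\big((e_b)_{b\in T}\big)=\Phi_T\prod_{b\in T}\beta_{e_b}. \tag{6}$$

Since $p_e>0$, the numbers $\alpha_e$ and $\beta_e$ are nonzero and have a common sign $s_e$.

The second identity shows that $\Phi_a\prod s_{e_b}=1$ on every perfect matching of $G_a$. So $G_a$ is Pfaffian, and the marginal on $G_a$ is the dimer measure with weights $|\alpha_e|$.

The third identity shows that $\Phi_T\prod_{b\in T}s_{e_b}$ is nonnegative and not identically zero. It is a constant multiple of $\det(s_{e_b}g_{e_b})_{b\in T}$, so it normalizes to a multideterminantal measure $\nu_T$. Inserting each sign twice into (5) shows that (5) is proportional to (3).

**Step 6. Labels.**

Label the edge $(j,i)$ by $i$. By Step 1, the sites of each component of $H$ lie in a single $S_a$. So different $G_a$ use disjoint sets of labels. Every perfect matching of $G_a$ has positive probability by Step 5, and therefore has distinct labels. This proves (a).

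### Proof of (b)

Marginals on sets of sites are multideterminantal [K, §2.5]. For the first assertion we may thus assume that $H$ is connected. A reduced kernel is then irreducible, since different blocks use disjoint sets of colours.

By Step 1, $[n]$ is a barrier, so $G=\Gamma$ and $Z(G)=Z(H)$. By Step 5, $G$ is Pfaffian and $\mu$ is a dimer measure on $G$.

The graphs $G$ and $H$ have the same edge set. They have the same perfect matchings, namely the $0/1$ vectors in $p+Z(H)$. They also have the same cycles, namely the minimal supports of nonzero vectors in $Z(H)$. In either graph,

$$\operatorname{sgn}(M)\operatorname{sgn}(M')=\prod_{\text{cycles }O\text{ of }M\triangle M'}(-1)^{|O|/2-1}.$$

So Kasteleyn signs for $G$ are Kasteleyn signs for $H$, and $\mu$ is a dimer measure on $H$.

For general $H$, the marginals on its components are independent exactly when $\mu$ is a dimer measure on the Pfaffian graph $H$. By Kenyon's theorem, this is equivalent to having a kernel of rank‑one matrices. ∎

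## 5. Proof of Theorem 3

Take a reduced kernel and a decomposition as in Theorem 1(iii). Its useful feature is that the $k$ states at any one site belong to $k$ different summands $V_v$.

Let $X$ be uniform on $\operatorname{supp}\mu$, and now put $p_e=\Pr(e\in X)$. Write $\operatorname{ent}$ for differential entropy, and use the convention $0\log0=0$.

### 5.1 A box packing

The disjointness argument below is a weighted relative of the refined‑index bijection of Gärtner, Morris and Rüst [GMR].

**Lemma 5.** *Give all $kn$ states weights $\lambda_e\ge0$, with $\lambda_e>0$ whenever $p_e>0$. Let $U$ be uniform on $(-1,1)$ and let $\xi_1,\dots,\xi_k$ be fair signs, independent of each other and of $X$. Put*
$$Y_j=\lambda_{j,X_j}U+\sum_{i\ne X_j}\lambda_{j,i}\,\xi_i .$$
*Then*
$$\log N+\sum_ep_e\log\lambda_e\le\sum_j\big(\operatorname{ent}(Y_j)-\log2\big). \tag{7}$$

*Proof.* Let $a=(a_e)$ be independent standard Gaussians, independent of $X$. For $x$ in the support, let $\eta^x$ be the unique vector with $\langle\eta^x,g_e\rangle=a_e$ for all $e\in x$. Put $y^x_e=a_e-\langle\eta^x,g_e\rangle$.

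For $e\notin x$, the vector $g_e$ is a combination of the vectors of $x$ in its own summand. So $y_e^x$ is a nondegenerate centred Gaussian that depends only on the coordinates of $a$ belonging to that summand. For fixed $x$ and $j$, the signs of the $y^x_{j,i}$ with $i\ne x_j$ are therefore independent and fair.

Fix $a$ such that $y_e^x\ne0$ for all $x$ and all $e\notin x$. This holds almost surely. Let $R_x\subset\mathbb R^n$ be the set of points $\big(\sum_i\lambda_{j,i}s_{j,i}\big)_j$ with

$$s_e=\operatorname{sign}y^x_e\quad(e\notin x),\qquad s_e\in(-1,1)\quad(e\in x).$$

This is an open box of volume $2^n\prod_{e\in x}\lambda_e$.

*The boxes are disjoint.* Suppose $x\ne x'$ give the same point, with parameters $s$ and $s'$. Put $\eta=\eta^{x'}-\eta^x$, so that $y^x_e-y^{x'}_e=\langle\eta,g_e\rangle$.

Consider a site $j$ with $x_j\ne x_j'$. No state $f$ at this site has $y_f^x=y_f^{x'}=0$. If $s_f>s'_f$, then $y_f^x\ge0\ge y_f^{x'}$, and so $\langle\eta,g_f\rangle>0$. Likewise, $s_f<s'_f$ implies $\langle\eta,g_f\rangle<0$.

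For $e=(j,x_j)$ we have $|s_e|<1=|s'_e|$, so $\lambda_e(s_e-s_e')\ne0$. The terms $\lambda_f(s_f-s'_f)$ at this site sum to zero, so some state $f_j$ has a term of the opposite sign. Hence

$$g_{j,x_j}+t_jg_{f_j}\perp\eta\qquad\text{for some }t_j>0 .$$

This argument also shows that $\eta\ne0$. At a site with $x_j=x_j'$, the same orthogonality holds with $t_j=0$.

These $n$ vectors are therefore linearly dependent. But by multilinearity and nonnegativity of (1), their determinant is at least $\mu(x)>0$. This contradiction proves disjointness.

Finally, let $W$ be uniform in $R_X$, given $a$ and $X$. By disjointness,

$$\operatorname{ent}(W\mid a)=\log N+n\log2+\sum_ep_e\log\lambda_e .$$

The left side is at most $\sum_j\operatorname{ent}(W_j)$, and $W_j$ has the law of $Y_j$. ∎

**Proof of (b).** Take $\lambda\equiv1$. The density of $Y_j$ is constant on each of $k$ intervals of length $2$, and these intervals have binomial masses. So $\operatorname{ent}(Y_j)-\log2=\operatorname{Ent}(\mathrm{Bin}(k-1,\frac12))$. ∎

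**Proof of (c).** Take $\lambda_{j,i}=\theta_i$. The left side of (7) is $\log N-n\operatorname{Ent}(\theta)$.

Let $Y=Y_J$, where $J$ is an independent uniform site. Then $|Y|\le1$. By concavity of entropy, the right side of (7) is at most $-nD$, where $D=\log2-\operatorname{ent}(Y)$ is the relative entropy of $Y$ with respect to $U$.

Since $X_J$ has law $\theta$,

$$\mathbb EY^2=\sum\theta_i^2-\tfrac23\sum\theta_i^3=\tfrac13-2\sigma=\mathbb EU^2-2\sigma .$$

The function $y^2$ takes values in $[0,1]$ on $[-1,1]$, so the total variation distance between $Y$ and $U$ is at least $2\sigma$. Pinsker's inequality gives $D\ge8\sigma^2$. Now use the standard estimate $e^{n\operatorname{Ent}(\theta)}\le(n+1)^k\binom{n}{n_1,\dots,n_k}$. ∎

### 5.2 A bound independent of the number of colours

We use the following theorem of Gurvits [G]. Let $Q_1,\dots,Q_n$ be positive semidefinite $n\times n$ matrices with positive definite sum, and let $f(z)=\det\sum z_jQ_j$. Then

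$$[z_1\cdots z_n]f\ \ge\ \frac{n!}{n^n}\,\inf_{z>0}\frac{f(z)}{z_1\cdots z_n}. \tag{8}$$

The idea of playing a van der Waerden bound against Hadamard's inequality comes from Friedland [Fr]. The scaling below is the one used by Barthe [Ba].

**Lemma 6.** $\displaystyle\sum_{e\in E}p_e\log(1/p_e)\le2\log(n^n/n!)$.

*Proof.* Change coordinates so that the $V_v$ are complementary coordinate subspaces. This multiplies all determinants by the same nonzero constant.

By Lemma 4, $p\in\operatorname{relint}\mathcal B$. Every point in the relative interior of the convex hull of a finitely supported measure is the mean of an exponential tilt of that measure. So there are $t_e>0$ such that the measure on bases

$$\rho(B)\propto\det(g_B)^2\prod_{e\in B}t_e^2$$

has marginals $p$.

The positive definite matrix $\Sigma=\sum t_e^2g_eg_e^{\mathsf T}$ is block diagonal. So $u_e=t_e\Sigma^{-1/2}g_e$ lies in the same summand as $g_e$, and $\sum u_eu_e^{\mathsf T}=I$. The Cauchy–Binet formula gives $\rho(B)=\det(u_B)^2$ and $1-p_e=\det(I-u_eu_e^{\mathsf T})$. Hence $\|u_e\|^2=p_e$.

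The vectors at one site are mutually orthogonal, so $\sum_{e\in E_j}u_e$ is a unit vector. All the determinants $\det u_x$, for $x$ in the support, have the same sign. Multilinearity and Hadamard's inequality give

$$\sum_{x\in\operatorname{supp}\mu}|\det u_x|=\Big|\det\Big(\sum_{e\in E_j}u_e\Big)_{j}\Big|\le1 .$$

Now define

$$f(z)=\det\Big(\sum_jz_j\sum_{e\in E_j}p_e^{-1/2}u_eu_e^{\mathsf T}\Big)=\sum_B\rho(B)\prod_{e=(j,i)\in B}z_j\,p_e^{-1/2}.$$

By Hadamard's inequality again,

$$[z_1\cdots z_n]f=\sum_x\frac{\det(u_x)^2}{\prod_{e\in x}\|u_e\|}\le\sum_x|\det u_x|\le1 .$$

On the other hand, the weighted AM–GM inequality and $p(E_j)=1$ give
$$f(z)\ge z_1\cdots z_n\prod_ep_e^{-p_e/2}.$$
Now apply (8). ∎

**Proof of (a).** Take $\lambda_e=\sqrt{p_e}$ in Lemma 5. Then $\mathbb EY_j^2\le1$, so $\operatorname{ent}(Y_j)\le\frac12\log(2\pi e)$. By Lemma 6,

$$\log N\le\frac12\sum_ep_e\log\frac1{p_e}+\frac n2\log\frac{\pi e}2\le\log\frac{n^n}{n!}+\frac n2\log\frac{\pi e}{2}.$$

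Finally, $n^n/n!<e^n$ and $e\sqrt{\pi e/2}<5.62$. ∎

### 5.3 The sharp bound for permutations

By Theorem 2(b), the support graph is Pfaffian. Conversely, dimer measures of Pfaffian graphs are pure. So part (d) follows from the next statement, in which $\operatorname{pm}$ counts perfect matchings.

**Proposition 7.** *A simple Pfaffian bipartite graph $G$ with $n$ vertices on each side has $\operatorname{pm}(G)\le9^{(n-1)/3}$. Equality is attained for every $n\equiv1\pmod3$.*

We use two published results. A connected graph is *matching covered* if every edge lies in a perfect matching. A cut is *tight* if every perfect matching has exactly one edge in it. A *brace* is a connected bipartite graph in which every matching of size at most two extends to a perfect matching.

- Contracting either side of a tight cut in a Pfaffian matching covered graph gives a Pfaffian graph [LR].
- A simple Pfaffian brace with $v\ge3$ vertices has at most $2v-4$ edges [RST, §7].

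*Proof.* We use induction on $n$. The cases $n\le2$ and $\operatorname{pm}(G)=0$ are clear. Delete the edges that lie in no perfect matching. If the graph is now disconnected, multiply the bounds for its components. So assume $G$ is matching covered. Every nonempty proper set $S$ of white vertices then has at least $|S|+1$ neighbours.

Suppose some $S$ with $1\le|S|\le n-2$ has exactly $|S|+1$ neighbours. Then $S$ and its neighbours form one side of a tight cut. Contract each side in turn and merge parallel edges. This gives Pfaffian bipartite graphs $G'$ and $G''$, with $|S|+1$ and $n-|S|$ vertices per side. Since $G$ is simple, a perfect matching of $G$ is determined by its two images. Hence

$$\operatorname{pm}(G)\le\operatorname{pm}(G')\operatorname{pm}(G'')\le9^{|S|/3}\,9^{(n-|S|-1)/3}=9^{(n-1)/3}.$$

If there is no such $S$, Hall's theorem shows that $G$ is a brace. It then has at most $4n-4$ edges. Hadamard's inequality for the signed biadjacency matrix, followed by AM–GM, gives

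$$\operatorname{pm}(G)\le(4-4/n)^{n/2}.$$

For $n=3,4,5$ the integer parts of the right side are $4,9,18$. These are at most $9^{2/3},\,9,\,9^{4/3}$ respectively. For $n\ge6$,

$$(4-4/n)^{n/2}<2^ne^{-1/2}<1.214\cdot2^{n-1}<(9/8)^{5/3}\,2^{n-1}\le9^{(n-1)/3}.$$

For sharpness, let $A=(A_0\ \ u)$ and $B=\binom{w^{\mathsf T}}{B_0}$ be Kasteleyn‑signed biadjacency matrices of orders $a$ and $b$. Here $u$ is the last column of $A$ and $w^{\mathsf T}$ is the first row of $B$. Consider

$$C=(A\oplus I_{b-1})(I_{a-1}\oplus B)=\begin{pmatrix}A_0&uw^{\mathsf T}\\0&B_0\end{pmatrix}.$$

Each nonzero term of $\det C$ uses exactly one entry of $uw^{\mathsf T}$. So these terms correspond bijectively to pairs of nonzero terms of $\det A$ and $\det B$. Their number is $|\det A|\,|\det B|=|\det C|$, so they all have the same sign. Thus $C$ defines a Pfaffian graph with $a+b-1$ vertices per side, and the matching counts multiply.

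The cube is planar, hence Pfaffian. It has four vertices per side and nine perfect matchings. Combining $t$ cubes gives $n=3t+1$ and $9^t$ perfect matchings. ∎

## References

[Ba] F. Barthe, On a reverse form of the Brascamp–Lieb inequality, *Invent. Math.* 134 (1998).

[BF] A. Behmaram and S. Friedland, Upper bounds for perfect matchings in Pfaffian and planar graphs, *Electron. J. Combin.* 20(1) (2013), P64.

[BR] A. Borodin and E. Rains, Eynard–Mehta theorem, Schur process, and their Pfaffian analogs, *J. Stat. Phys.* 121 (2005).

[CGGR] A. Chatterjee, S. Ghosh, R. Gurjar and R. Raj, Characterizing and testing principal minor equivalence of matrices, arXiv:2410.01961.

[E] J. Edmonds, Submodular functions, matroids, and certain polyhedra, in *Combinatorial Structures and Their Applications*, Gordon and Breach, 1970.

[Fr] S. Friedland, Every 7‑regular digraph contains an even cycle, *J. Combin. Theory Ser. B* 46 (1989).

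[Fu] S. Fujishige, *Submodular Functions and Optimization*, 2nd ed., Elsevier, 2005.

[G] L. Gurvits, Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, *Electron. J. Combin.* 15 (2008); arXiv:0711.3496.

[GMR] B. Gärtner, W. D. Morris and L. Rüst, Unique sink orientations of grids, *IPCO 2005*, 210–224.

[K] R. Kenyon, Multideterminantal measures, arXiv:2501.18349.

[LP] L. Lovász and M. D. Plummer, *Matching Theory*, North‑Holland, 1986.

[LR] C. H. C. Little and F. Rendl, Operations preserving the Pfaffian property of a graph, *J. Austral. Math. Soc. Ser. A* 50 (1991).

[P] A. Poinas, On determinantal point processes with nonsymmetric kernels, arXiv:2406.03360.

[RST] N. Robertson, P. D. Seymour and R. Thomas, Permanents, Pfaffian orientations, and even directed circuits, *Ann. of Math.* 150 (1999), 929–975.
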